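\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ro}{\mathbf R}
\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\fy}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathscr S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathscr A}
\newcommand{\J}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\def\la{\langle}
\def\ra{\rangle}

\title[Exponential singularities for non-quadratic Hamiltonians]{Propagation of exponential phase space singularities for dissipative Schr\"odinger equations with non-quadratic Hamiltonians}
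\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Schr\"odinger equation with a complex quadratic Hamiltonian, phase space singularities survive only in the singular space, where they follow a linear flow. We determine what becomes of this law when the Hamiltonian is not quadratic. For analytic symbols of order two we prove an exact formula for the global analytic wave front set of the solution. For the $s$-Gelfand--Shilov wave front set and dissipation of order $m$, we prove that the law holds when $1/s<m<4-1/s$ and fails for every other $m>0$. Stronger dissipation leads to a different law. If its symbol vanishes non-degenerately on a symplectic manifold, the singularities follow the Hamiltonian constrained to that manifold. This holds up to the sharp order $6-1/s$, and singularities can survive even though every classical trajectory is damped.
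\end{abstract}

\maketitle

\section{Introduction}

This article concerns the phase space singularities of solutions to the Cauchy problem
\begin{equation}\label{eq}
\left\{
\begin{array}{rl}
\partial_t u+Pu&=0,\qquad t\geqslant0,\quad x\in\rr d,\\
u(0)&=u_0,
\end{array}
\right.
\qquad P=A+iB .
\end{equation}
The Hamiltonian $B$ and the dissipation $A\geqslant0$ are symmetric operators of Shubin type, of orders $2$ and $m>0$. Their principal symbols $b$ and $a$ are homogeneous functions on $\rr{2d}\setminus0$ and need not be polynomials. We write $\kappa_t$ for the Hamiltonian flow of $b$, and set
\begin{equation}\label{ZS}
Z=\{z\neq0:\ a(z)=0\},\qquad
S_t=\{z\ne0:\ \kappa_r(z)\in Z\ \text{ for }0\leqslant r\leqslant t\}.
\end{equation}

Singularities are measured by the short-time Fourier transform $Vu$. For $s>1/2$, a direction lies outside the Gelfand--Shilov wave front set $WF^s(u)$ if $Vu=O(e^{-L|z|^{1/s}})$ for all $L$ in a fixed cone around it. It lies outside H\"ormander's analytic wave front set $WF_A(u)$ \cite{Ho91} if $Vu$ has Gaussian decay in such a cone.

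Much is known when $P=q^w(x,D)$ for a quadratic form $q$ with $\re q\geqslant0$. Then $\kappa_t$ is linear, and for $t>0$ the set $S_t\cup\{0\}$ is the singular space of Hitrik and Pravda-Starov \cite{HP}. Carypis and Wahlberg \cite{CW} proved
\begin{equation}\label{law}
WF^s(u(t))\subseteq\kappa_t\big(WF^s(u_0)\cap S_t\big),\qquad t>0,
\end{equation}
following the corresponding result for the Gabor wave front set \cite{PRW}. White \cite{Wh} showed that for $WF_A$ the inclusion is an equality. Smoothing estimates are given in \cite{HPV,AB}, and time-dependent quadratic forms are treated in \cite{PS}. These works rely on the Gaussian structure of the propagator. Non-quadratic Hamiltonians have been studied mainly in the absence of dissipation, see \cite{CNR,CRW,RW}.

Our first result is that the exact law does not depend on the Gaussian structure. If $P$ has an analytic symbol and $m=2$, then (Theorem \ref{thmA})
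\[
WF_A(u(t))=\kappa_t\big(WF_A(u_0)\cap S\big),\qquad
S=\{z\neq0:\ H_b^ja(z)=0\ \ \forall j\geqslant0\}.
\]
The inclusion $WF_A(u(t))\subseteq S$ holds in every order $k\geqslant2$. In particular it holds for all differential operators with polynomial coefficients whose principal symbol $a+ib$ has degree $k\geqslant2$ and satisfies $a\geqslant0$.

Our second result gives the precise domain of validity of \eqref{law}. The inclusion holds for all equations \eqref{eq} with dissipation of order $m$ if and only if
\begin{equation}\label{triangle}
|m-2|<2-1/s
\end{equation}
(Theorem \ref{thmB} and Proposition \ref{models}). The range $s>1/2$ of \cite{CW} is the section $m=2$ of this triangle.

It is not surprising that \eqref{law} fails for weak dissipation. Our third result explains why it fails for strong dissipation. Suppose that $Z$ is a symplectic manifold on which $a$ vanishes exactly to second order, and let $\kappa_t^Z$ be the Hamiltonian flow of the restriction $b|_Z$. Then (Theorem \ref{thmC})
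\begin{equation}\label{zeno}
WF^s(u(t))\subseteq\kappa^Z_t\big(WF^s(u_0)\cap Z\big),\qquad 1/s<m<6-1/s,
\end{equation}
and the bound $6-1/s$ is sharp. If $1/s\geqslant\max(4-m,m-2)$, then for every such operator each trajectory of $\kappa_t^Z$ carries a singularity of some solution (Theorem \ref{thmD}). This is so even when $S_t$ is empty. The solutions are then Schwartz functions for $t>0$, so this motion is invisible to the Gabor wave front set.

The thresholds have a simple heuristic explanation. At distance $R$ from the origin, the dissipation absorbs at rate $R^m$ outside $Z$. It also diffuses in phase space, at a rate $R^{m-2}$ given by its Hessian. A deviation of size $R$ from the classical trajectory therefore costs a factor $e^{-cR^{4-m}}$. The wave front set $WF^s$ sees those paths whose cost is no worse than $e^{-CR^{1/s}}$.

For $s>1/2$ we do not claim equality in \eqref{law} or \eqref{zeno} for all data. For $m\geqslant4-1/s$ we treat only symplectic zero sets.

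Several ideas come from elsewhere. For $m=2$ the results are global counterparts of propagation under a sign condition \cite{Ho71} and of the propagation of analyticity along real bicharacteristics \cite{Ha,HS}. The law \eqref{zeno} is a form of the quantum Zeno effect \cite{MS,FP}. Flows on symplectic cones occur in the theory of Toeplitz operators \cite{BG}, where the constraint is imposed from the start. We have not seen the threshold $4-1/s$ or the law \eqref{zeno} in the literature. The proofs use microlocal exponential weights \cite{Ma}, Fourier norms for symbols as in \cite{BGP}, logarithmic convexity \cite{AN}, and Hepp's moving frame \cite{He} combined with a scale of norms of Ovsyannikov type.

Section \ref{sec:prelim} fixes the notation and the class of equations. Section \ref{sec:weights} develops a calculus of exponential weights, which is applied to the propagator in Section \ref{sec:estimate}. The inclusions \eqref{law} and \eqref{zeno} are proved in Section \ref{sec:prop}, and their sharpness in Section \ref{sec:survival}. Section \ref{sec:analytic} treats the analytic wave front set and depends only on Section \ref{sec:prelim}.

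\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and basic definitions}

Points of phase space are written $z=(x,\xi)\in\rr{2d}$, and $\la z\ra=(1+|z|^2)^{1/2}$. We set $\J(x,\xi)=(\xi,-x)$, $H_f=\J\nabla f$ and $\{f,g\}=H_fg$. The position operators are $X_j$, and $D_j=-i\partial_j$. We use
\[
\fa_j=\frac{X_j+iD_j}{\sqrt2},\qquad N=\sum_{j=1}^d\fa_j^*\fa_j,\qquad
\Pi(z)=e^{i(\la\xi,X\ra-\la x,D\ra)}.
\]
The norm of $L^2(\rr d)$ and the operator norm are both denoted $\|\cdot\|$, and $\re Q=(Q+Q^*)/2$. Positive constants $c,C$ may change from line to line.

Let $\fy(x)=\pi^{-d/4}e^{-|x|^2/2}$, $\fy_z=\Pi(z)\fy$ and $Vu(z)=(u,\fy_z)$. Then
\begin{equation}\label{inv}
|(\fy_z,\fy_w)|=e^{-|z-w|^2/4},\qquad u=(2\pi)^{-d}\int Vu(z)\,\fy_z\,dz .
\end{equation}

\subsection{Gelfand--Shilov spaces and wave front sets}

Throughout the paper
\[
s>1/2,\qquad\gamma=1/s\in(0,2).
\]
The Gelfand--Shilov space $\Sigma_s$ is the Fr\'echet space defined by the seminorms $\sup_ze^{L|z|^\gamma}|Vu(z)|$, $L>0$, see \cite[Section 3]{CW}. Its dual is $\Sigma_s'$.

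\begin{defn}
Let $u\in\Sigma_s'$ and $z_0\ne0$. We say that $z_0\notin WF^s(u)$ if there is an open cone containing $z_0$ in which $Vu(z)=O(e^{-L|z|^\gamma})$ for every $L$. We say that $z_0\notin WF_A(u)$ if $Vu(z)=O(e^{-c|z|^2})$ in such a cone for some $c>0$.
\end{defn}

Thus $WF^s(u)=\emptyset$ means $u\in\Sigma_s$, and $WF_A(u)=\emptyset$ means that $u$ belongs to the Gelfand--Shilov space $\mathcal S_{1/2}$.

\subsection{The class of equations}

For a polynomially bounded measurable function $f$, the anti-Wick operator \cite{Sh} is
\[
T_fu=(2\pi)^{-d}\int f(z)\,Vu(z)\,\fy_z\,dz .
\]
Its Weyl symbol is $e^{\Delta/4}f$. We have $\|T_f\|\leqslant\sup|f|$, and $T_f\geqslant0$ if $f\geqslant0$. Moreover $T_{|z|^2}=2(N+d)$ and $\Pi(-w)T_f\Pi(w)=T_{f(w+\cdot)}$. By \eqref{inv},
\begin{equation}\label{gauss}
|V(T_fu)(z)|\leqslant\int e^{-|z-w|^2/4}|f(w)|\,|Vu(w)|\,dw .
\end{equation}
Hence $T_f$ is continuous on $\cS$, $\Sigma_s$ and $\Sigma_s'$ for every $s>1/2$, which is the reason for our choice of quantization.

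\begin{defn}
Let $\sigma\geqslant1$. The class $\Psi^m_\sigma$ consists of the operators $T_{\tilde p}$, $\tilde p\in C^\infty(\rr{2d})$, for which there is a function $p$, homogeneous of degree $m$, such that
\begin{equation}\label{symbol}
|\partial^\alpha p(z)|+|z|\,|\partial^\alpha(\tilde p-p)(z)|\leqslant C^{|\alpha|+1}\alpha!^\sigma|z|^{m-|\alpha|},\qquad|z|\geqslant1,
\end{equation}
for all $\alpha$. We call $p$ the principal symbol. The operator is \emph{regular} if the factor $|z|$ on the left can be replaced by $|z|^2$.
\end{defn}

Every differential operator with polynomial coefficients belongs to some $\Psi_1^m$. Every homogeneous function that is Gevrey of order $\sigma$ outside the origin is a principal symbol.

A \emph{solution} of \eqref{eq} is a weak$^*$ continuous map $u:[0,T]\to\Sigma_s'$ that satisfies the equation weakly. For quadratic Hamiltonians this includes the solutions considered in \cite{CW}, by \cite{Wa}. The Banach--Steinhaus theorem gives
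\begin{equation}\label{apriori}
|Vu(t,z)|+|\partial_tVu(t,z)|\leqslant Ce^{C|z|^\gamma},\qquad0\leqslant t\leqslant T.
\end{equation}

In Sections \ref{sec:weights}--\ref{sec:survival} we assume that $\sigma<2s$ and
\begin{equation}\label{standing}
P=A+iB,\qquad A=T_{\tilde a}\in\Psi_\sigma^m,\qquad B=T_{\tilde b}\in\Psi^2_\sigma,
\end{equation}
where $\tilde a,\tilde b$ are real and $(Af,f)\geqslant0$ for $f\in\cS$. We may assume $\sigma>1$. Testing on $\fy_{Rz}$ with $R\to\infty$ shows that $a\geqslant0$. The flow $\kappa_t$ is complete on $\rr{2d}\setminus0$, since $H_b$ is homogeneous of degree one. Some results use the following condition.

\medskip
\noindent(Z)\quad\emph{The operator $A$ is regular, $Z$ is a non-empty smooth symplectic submanifold of $\rr{2d}\setminus0$, and $\Ker a''(z)=T_zZ$ for $z\in Z$.}
\medskip

Under (Z), let $H_b^Z$ be the Hamilton field of $b|_Z$ on $Z$. It is homogeneous of degree one, so its flow $\kappa_t^Z$ is complete.

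\begin{lem}\label{semigroup}
If $m\leqslant4$, the closure of $-P|_{\cS}$ generates a contraction semigroup $e^{-tP}$ on $L^2$.
\end{lem}

\begin{proof}
By the Lumer--Phillips theorem it suffices to show that $f\in L^2$ and $(A-iB+\lambda)f=0$ imply $f=0$ when $\lambda$ is large. Let $Y=T_{\chi(\cdot/R)}$, where $\chi\in C_c^\infty$ is real and equals one near $0$. In Shubin's calculus \cite{Sh}, $Y$ has order zero uniformly in $R\geqslant1$. Hence $[Y,B]$ and $[Y,[Y,A]]$ are uniformly bounded. Pair the equation with $Y^2f$ and use $\re(Y^2A)=YAY+\frac12[Y,[Y,A]]$. This gives $\lambda\|Yf\|^2\leqslant C\|f\|^2$, and we let $R\to\infty$.
\end{proof}

\section{Exponential weights in Gevrey classes}\label{sec:weights}

Let $R$ be a large parameter, and set
\[
h=R^{-2},\qquad\tau=R^\gamma,\qquad\Op(f)=T_{f(\cdot/R)}.
\]
Note that $h\tau$ is a negative power of $R$. Let $\cG$ be the space of sums of a constant and a compactly supported Gevrey function of order $\sigma$. When its elements depend on $R$ or $t$, we require uniform supports and bounds.

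An element of $\cG$ has the form $f=\int e^{i\la\cdot,\zeta\ra}d\nu(\zeta)$, where
\begin{equation}\label{measure}
\int e^{\rho|\zeta|^{1/\sigma}}d|\nu|(\zeta)\leqslant C\qquad\text{for some }\rho>0.
\end{equation}
The unitary operators $U(\zeta)=e^{i\la\zeta,(X,D)\ra/R}$ satisfy
\begin{equation}\label{weyl}
U(\zeta)U(\eta)=e^{ih\la\J\zeta,\eta\ra/2}U(\zeta+\eta),\qquad
\Op(f)=\int e^{-h|\zeta|^2/4}U(\zeta)\,d\nu(\zeta).
\end{equation}
Let $\cA$ be the set of families $\int U(\zeta)\,d\nu(\zeta)$ for which \eqref{measure} holds uniformly. Since $|\zeta|^{1/\sigma}$ is subadditive, $\cA$ is an algebra of uniformly bounded operators. Expand the scalar exponentials in \eqref{weyl}, and absorb powers of $\zeta$ and $\eta$ by decreasing $\rho$. This gives $[\cA,\cA]\subseteq h\cA$ and, for $f,g\in\cG$,
\begin{equation}\label{calculus}
\begin{aligned}
\Op(f)\Op(g)-\Op(fg)&\in h\cA,\\
\tfrac ih[\Op(f),\Op(g)]-\Op(\{f,g\})&\in h\cA .
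\end{aligned}
\end{equation}

\begin{lem}\label{conj}
Let $\Phi,F\in\cA$, and fix $L>0$ and $n\geqslant0$. For $|\lambda|\leqslant L\tau$ and large $R$ we have, in operator norm,
\[
e^{\lambda\Phi}Fe^{-\lambda\Phi}=\sum_{j<n}\frac{\lambda^j}{j!}\ad_\Phi^jF+O\big((h|\lambda|)^n\big).
\]
\end{lem}

\begin{proof}
By \eqref{weyl}, the norm of $\ad_{U(\zeta_j)}\cdots\ad_{U(\zeta_1)}U(\zeta_0)$ is at most
\[
h^j|\zeta_1|\cdots|\zeta_j|\,(|\zeta_0|+\dots+|\zeta_j|)^j .
\]
Since $r^j\leqslant C^jj!^\sigma e^{\rho r^{1/\sigma}/2}$, integration gives $\|\ad_\Phi^jF\|\leqslant C(Ch)^jj!^\sigma$. The $j$th Taylor term is thus bounded by $c_j=C(Ch|\lambda|)^jj!^{\sigma-1}$.

Put $J=\lceil\tau\rceil$. For $j<J$ we have $c_{j+1}\leqslant\ep_Rc_j$, where $\ep_R=CR^{\gamma\sigma-2}$ tends to zero because $\sigma<2s$. So the terms with $n\leqslant j<J$ contribute at most $2c_n$. The Taylor remainder of order $J$ is bounded by
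\[
e^{2|\lambda|\|\Phi\|}c_J\leqslant e^{CJ}\ep_R^{J-n}c_n\leqslant c_n
\]
for large $R$.
\end{proof}

The next lemma relates the operator weights to the transform $V$.

\begin{lem}\label{coherent}
Let $\phi\in\cG$ be real, $\Phi=\Op(\phi)$, $|\lambda|\leqslant L\tau$ and $v=e^{\lambda\Phi}\fy_{Rz}$. Then, uniformly in $z\in\rr{2d}$,
\begin{equation}\label{conc}
(\Op(|\cdot-z|^2)v,v)\leqslant C(h+h^2\lambda^2)\|v\|^2 .
\end{equation}
Moreover, uniformly in $f\in L^2$ and $w\in\rr{2d}$,
\begin{equation}\label{twoway}
\begin{aligned}
\|e^{\lambda\Phi}f\|&\leqslant e^{o(\tau)}\int e^{\lambda\phi(w/R)}|Vf(w)|\,dw,\\
|Vf(w)|&\leqslant e^{o(\tau)-\lambda\phi(w/R)}\|e^{\lambda\Phi}f\| .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Up to a constant $\Phi$ maps $L^2$ into $\cS$, so $v\in\cS$. The operator $L_j=R^{-1}(X_j+iD_j)-(x_j+i\xi_j)$ annihilates $\fy_{Rz}$. Its commutator with $\Phi$ belongs to $h\cA$ and does not depend on $z$. By Lemma \ref{conj} with $n=0$,
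\[
\|L_jv\|=\Big\|\int_0^\lambda e^{r\Phi}[L_j,\Phi]e^{-r\Phi}v\,dr\Big\|\leqslant Ch|\lambda|\,\|v\| .
\]
Since $\Op(|\cdot-z|^2)=\sum_jL_j^*L_j+2dh$, this proves \eqref{conc}.

The function $\phi$ is Lipschitz, so \eqref{conc} and the Cauchy--Schwarz inequality give
\[
\partial_\lambda\log\|v\|=\frac{(\Phi v,v)}{\|v\|^2}=\phi(z)+o(1).
\]
Hence $\|e^{\lambda\Phi}\fy_w\|=e^{\lambda\phi(w/R)+o(\tau)}$. The first inequality in \eqref{twoway} now follows from \eqref{inv}, and the second from $Vf(w)=(e^{\lambda\Phi}f,e^{-\lambda\Phi}\fy_w)$.
\end{proof}

\section{Weighted estimates for the propagator}\label{sec:estimate}

\subsection{Localization}

Let $K\subseteq\rr{2d}\setminus0$ be compact. Choose real $\chi,\chi_1\in\cG$ with compact supports in $\rr{2d}\setminus0$, such that $\chi=1$ near $K$ and $\chi_1=1$ near $\supp\chi$. Put $a_\chi=\chi^2a$, $\tilde a_R=R^{-m}\tilde a(R\,\cdot)$, $\tilde b_R=R^{-2}\tilde b(R\,\cdot)$ and
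\begin{gather*}
A_R=\Op(\chi)\Op(\chi_1\tilde a_R)\Op(\chi),\qquad B_R=\Op(\chi^2\tilde b_R),\\
P_R=R^mA_R+iR^2B_R .
\end{gather*}
The operators $A_R,B_R\in\cA$ are self-adjoint. By \eqref{symbol} and \eqref{calculus},
\begin{equation}\label{AR}
A_R-\Op(a_\chi)\in R^{-1}\cA,\qquad\text{and}\quad A_R-\Op(a_\chi)\in h\cA\ \text{ if $A$ is regular.}
\end{equation}

\begin{lem}\label{local}
We have $A_R\geqslant-Ce^{-cR^2}$, and $\|(P-P_R)\fy_w\|\leqslant Ce^{-cR^2}$ for $w\in RK$.

Let $u$ be a solution. Then $v=\Op(\chi)u$ belongs to $C^1([0,T];L^2)$, and with $e=\partial_tv+P_Rv$ there is $M$ such that, uniformly in $t$,
\[
\int(|Vv|+|Ve|)\,dw\leqslant e^{M\tau},\qquad
\sup_{RK}\,(|Vv-Vu|+|Ve|)\leqslant Ce^{-cR^2}.
\]
\end{lem}

\begin{proof}
All operators involved are products of anti-Wick operators, to which we apply \eqref{gauss} repeatedly. A term in which the Gaussian factors must bridge a distance $cR$ is $O(e^{-c'R^2})$, because the remaining factors grow at most like $e^{C|w|^\gamma}$ and $\gamma<2$.

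Replacing $\chi_1$ by one in this way gives $R^mA_R=\Op(\chi)A\Op(\chi)+O(e^{-cR^2})$, and hence the lower bound. At points of $RK$ all cutoff functions may be replaced by one. This makes $P-P_R$, $v-u$ and
\[
e=P_R\Op(\chi)u-\Op(\chi)Pu
\]
vanish, and proves the estimates on $RK$. The regularity of $v$ and the integral bound follow from \eqref{apriori}, since the leftmost factor of each term has a symbol supported in $|w|\leqslant CR$.
\end{proof}

\subsection{Admissible weights}

\begin{defn}\label{admissible}
Let $\phi\in C^\infty([0,T]\times\rr{2d})$ be real and constant outside $[0,T]\times K$, with $\phi(t),\partial_t\phi(t)\in\cG$. We call $\phi$ \emph{admissible} in each of the following cases.
\begin{enumerate}
\item[(a)] $m\leqslant\gamma$, and $(\partial_t+H_b)\phi\leqslant0$ everywhere.
\item[(b)] $\gamma<m<4-\gamma$, and $(\partial_t+H_b)\phi\leqslant0$ on $Z$.
\item[(c)] $\gamma<m<6-\gamma$, condition (Z) holds, $(\partial_t+H_b)\phi\leqslant0$ on $Z$, and $H_{\phi(t)}$ is tangent to $Z$ for all $t$.
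\end{enumerate}
\end{defn}

\begin{prop}\label{energy}
There is $C_0$ such that for every admissible $\phi$, every $L>0$ and all $R\geqslant R(\phi,L)$, with $\Phi=\Op(\phi)$,
\[
\big\|e^{L\tau\Phi(t)}e^{-(t-t')P_R}e^{-L\tau\Phi(t')}\big\|\leqslant e^{C_0\tau},\qquad0\leqslant t'\leqslant t\leqslant T.
\]
In case {\rm(a)} the sign of $A$ is irrelevant.
\end{prop}

\begin{proof}
Since $L\phi$ is admissible, we may take $L=1$. It suffices to prove $\re Q\leqslant C\tau$, with $C$ independent of $\phi$, for the generator
\[
Q=\int_0^\tau e^{r\Phi}(\partial_t\Phi)e^{-r\Phi}dr-e^{\tau\Phi}P_Re^{-\tau\Phi}
\]
of the conjugated evolution. By Lemma \ref{conj}, the integral equals $\tau\partial_t\Phi+O(h\tau^2)$, and
\[
-iR^2e^{\tau\Phi}B_Re^{-\tau\Phi}=-iR^2B_R+\tau\tfrac ih[B_R,\Phi]+O(h\tau^2).
\]
Thus \eqref{calculus} gives
\begin{equation}\label{reQ}
\re Q=\tau\Op(\partial_t\phi+H_b\phi)-R^m\re\big(e^{\tau\Phi}A_Re^{-\tau\Phi}\big)+o(\tau).
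\end{equation}
In case (a) the first term is non-positive and the second has norm at most $\tau(\sup|a_\chi|+o(1))$. This settles that case.

In cases (b) and (c) we claim that
\begin{equation}\label{claim}
R^m\re\big(e^{\tau\Phi}A_Re^{-\tau\Phi}\big)\geqslant\tfrac12R^mA_R-o(\tau).
\end{equation}
The operators $\ad_\Phi^jA_R$ with $j$ odd are skew-adjoint. In case (b), Lemma \ref{conj} with $n=2$ therefore shows that the left hand side is $R^mA_R+O(R^mh^2\tau^2)$. Now
\[
R^mh^2\tau^2=\tau R^{m-4+\gamma}=o(\tau),
\]
and \eqref{claim} follows from the lower bound in Lemma \ref{local}.

In case (c) the tangent field $H_\phi$ preserves the functions that vanish to second order on $Z$. By (Z) we get $|H_\phi^ja_\chi|\leqslant C_ja_\chi$. By \eqref{calculus} and \eqref{AR}, for even $j\geqslant2$,
\[
\tau^j\ad_\Phi^jA_R=(h\tau)^j\big(\pm\Op(H_\phi^ja_\chi)+O(h)\big)\geqslant-C(h\tau)^2(A_R+Ch).
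\]
Apply Lemma \ref{conj} with $n$ so large that $(h\tau)^{n-2}\leqslant h$. We obtain \eqref{claim} with an error of order
\[
R^mh^3\tau^2=\tau R^{m-6+\gamma}=o(\tau).
\]

Finally, by compactness, $\partial_t\phi+H_b\phi\leqslant1+C_\phi a_\chi$. From \eqref{AR}, \eqref{reQ} and \eqref{claim} we conclude that
\[
\re Q\leqslant\tau-\big(\tfrac12R^m-C_\phi\tau\big)A_R+o(\tau).
\]
This is at most $2\tau$ for large $R$, since $m>\gamma$.
\end{proof}

\begin{prop}\label{principle}
Let $u$ be a solution, and let $\phi$ be admissible and zero outside $[0,T]\times K$. If $\supp\phi(0)\cap WF^s(u_0)=\emptyset$, then $\phi(T)\leqslant0$ on $WF^s(u(T))$.
\end{prop}

\begin{proof}
Take $v$, $e$ and $M$ from Lemma \ref{local}, and fix $L>0$. On $R\supp\phi(0)$ the function $Vv(0)$ is $O(e^{-L'\tau})$ for every $L'$, and so is $Ve(t)$ on $RK$. By \eqref{twoway},
\[
\|e^{L\tau\Phi(0)}v(0)\|+\sup_t\|e^{L\tau\Phi(t)}e(t)\|\leqslant e^{(M+1)\tau}
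\]
for large $R$. Duhamel's formula, Proposition \ref{energy} and \eqref{twoway} yield
\[
|Vu(T,Rz)|\leqslant e^{(M+C_0+2-L\phi(T,z))\tau}+Ce^{-cR^2},\qquad z\in K .
\]
The constants $M$ and $C_0$ do not depend on $L$, which is arbitrary. Hence no point with $\phi(T,z)>0$ belongs to $WF^s(u(T))$.
\end{proof}

\section{Propagation of the $s$-Gelfand--Shilov wave front set}\label{sec:prop}

Fix a non-increasing Gevrey function $\psi$ of order $\sigma$, with $\psi=1$ on $(-\infty,1/2]$ and $\psi=0$ on $[1,\infty)$. Let $z(t)$, $0\leqslant t\leqslant T$, be an integral curve of a smooth vector field $Y$, contained in the interior of $K$. Set
\begin{equation}\label{bumps}
f_\pm(t,z)=\psi\big(\delta^{-2}e^{\pm\Lambda t}|z-z(t)|^2\big),
\end{equation}
where $\Lambda$ is twice the Lipschitz constant of $Y$ on $K$. For small $\delta>0$ these functions are supported in $K$, and differentiation gives
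\begin{equation}\label{monotone}
(\partial_t+Y)f_+\leqslant0\leqslant(\partial_t+Y)f_- .
\end{equation}

\begin{thm}\label{thmB}
Let $s>1/2$, let $P$ satisfy \eqref{standing} with $\sigma<2s$, and let $u$ be a solution of \eqref{eq}. For $0<t\leqslant T$ the following holds.
\begin{enumerate}
\item If $m\leqslant1/s$, then $WF^s(u(t))=\kappa_t(WF^s(u_0))$.
\item If $1/s<m<4-1/s$, then $WF^s(u(t))\subseteq\kappa_t(WF^s(u_0)\cap S_t)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $0\ne z_0\notin WF^s(u_0)$, and take $Y=H_b$ and $z(t)=\kappa_t(z_0)$. The weight $f_+$ is admissible, and $\supp f_+(0)$ misses $WF^s(u_0)$ if $\delta$ is small. Proposition \ref{principle} gives $\kappa_T(z_0)\notin WF^s(u(T))$. The argument applies on any subinterval, so
\begin{equation}\label{forward}
WF^s(u(t))\subseteq\kappa_{t-r}(WF^s(u(r))),\qquad0\leqslant r\leqslant t\leqslant T.
\end{equation}
If $m\leqslant\gamma$, the sign of $A$ has not been used. We may then reverse time, and (1) follows.

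Let $m>\gamma$ and $a(z_1)>0$. For small $\delta$ the weight $t\,\psi(\delta^{-2}|z-z_1|^2)$ vanishes near $Z$, so it is admissible. It also vanishes at $t=0$. Proposition \ref{principle} shows that
\begin{equation}\label{inZ}
WF^s(u(r))\subseteq Z,\qquad0<r\leqslant T.
\end{equation}
If $\kappa_t(z_0)\in WF^s(u(t))$, then \eqref{forward} and \eqref{inZ} give $z_0\in WF^s(u_0)$ and $\kappa_r(z_0)\in Z$ for $0<r\leqslant t$. Since $Z$ is closed, $z_0\in S_t$.
\end{proof}

For $P=q^w(x,D)$ with $q$ quadratic, part (2) is the main result of \cite{CW}. Part (1) shows that \eqref{law} fails for $m\leqslant1/s$ whenever $a\not\equiv0$: take $u_0=\sum_nn^{-2}\fy_{2^nz_0}$ with $a(z_0)>0$.

For stronger dissipation we need weights whose Hamilton fields are tangent to $Z$. Assume (Z) and put $F=\J a''$. At $z\in Z$ the kernel of $F$ is $T_zZ$, and its range is the symplectic orthogonal of $T_zZ$. These spaces are complementary. For small $\ep$, the real matrix
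\[
E(z)=-\frac1{2\pi i}\oint_{|\lambda|=\ep}(\lambda-F(z))^{-1}\frac{d\lambda}\lambda
\]
is defined and Gevrey of order $\sigma$ near any given compact part of $Z$. On $Z$ it vanishes on the kernel of $F$ and inverts $F$ on its range. We multiply $E$ by a Gevrey cutoff function that equals one near $Z\cap\supp\chi_1$, and define
\[
f^\natural=f-\la EH_f,\nabla a\ra .
\]
Then $f^\natural=f$ on $Z$ and wherever $\nabla f=0$. On $Z\cap\supp\chi_1$ we have $H_{f^\natural}=(I-FE)H_f$. This is the symplectic projection of $H_f$ onto $TZ$, that is, the Hamilton field of $f|_Z$. Since $H_bf^\natural=-H_{f^\natural}b$, it follows that on this set
\begin{equation}\label{dirac}
H_{f^\natural}\text{ is tangent to }Z,\qquad H_bf^\natural=H_b^Zf .
\end{equation}

\begin{thm}\label{thmC}
Let $s>1/2$, and let $P$ satisfy \eqref{standing} with $\sigma<2s$. Assume {\rm(Z)} and $1/s<m<6-1/s$. Then every solution of \eqref{eq} satisfies
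\[
WF^s(u(t))\subseteq\kappa_t^Z\big(WF^s(u_0)\cap Z\big),\qquad0<t\leqslant T.
\]
\end{thm}

\begin{proof}
A weight that vanishes near $Z$ satisfies Definition \ref{admissible}(c), so \eqref{inZ} remains valid. Let $z_0\in Z\setminus WF^s(u_0)$, and use \eqref{bumps} with $Y=H_{b^\natural}$ and $z(t)=\kappa_t^Z(z_0)$. By \eqref{monotone} and \eqref{dirac} the weight $\phi=f_+^\natural$ is admissible. Its support is contained in that of $f_+$, and $\phi(t,z(t))=1$. For small $\delta$, Proposition \ref{principle} gives $\kappa_t^Z(z_0)\notin WF^s(u(t))$.
\end{proof}

\section{Survival of singularities under strong dissipation}\label{sec:survival}

\subsection{Singularities on constrained trajectories}

In the next theorem no relation between $H_b$ and $Z$ is assumed.

\begin{thm}\label{thmD}
Let $s>1/2$, and let $P$ satisfy \eqref{standing} with $\sigma<2s$. Assume {\rm(Z)} and $\max(4-m,m-2)\leqslant1/s$. For every $z_0\in Z$ and $T>0$ there is $u_0\in L^2$ such that
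\[
WF^s(e^{-tP}u_0)=\ro_+\,\kappa_t^Z(z_0),\qquad0\leqslant t\leqslant T.
\]
\end{thm}

The assumptions imply $\gamma<2<m<4<6-\gamma$, so Lemma \ref{semigroup} and Theorem \ref{thmC} apply. Let $K$ contain the curve $z(t)=\kappa_t^Z(z_0)$, $0\leqslant t\leqslant T$, in its interior. Replacing $\chi$ by $\chi^\natural$, we may assume that $H_\chi$ is tangent to $Z$. Put
\[
v(t)=e^{-tP_R}\fy_{Rz_0}.
\]

\begin{lem}\label{lower}
There is $C$ such that $\|v(T)\|\geqslant e^{-C\tau}$ for large $R$.
\end{lem}

\begin{proof}
We first remove the component of $H_b$ transversal to $Z$ by a non-unitary conjugation. Set
\[
\mu=R^{4-m}\leqslant\tau,\qquad\ep=h\mu=R^{2-m},\qquad g=\la E^2H_{\tilde b_R},\nabla a\ra\in\cG .
\]
Let $G=\mu\Op(g)$ and $\mathcal D=\frac ih\ad_{\Op(g)}$. Then $\ad_G=-i\ep\mathcal D$, and $\mathcal D$ preserves $\cA$ and self-adjointness. Write $e^GP_Re^{-G}=A'+iB'$ with $A'$ and $B'$ self-adjoint. We have $R^m\ep=R^2$ and $R^2\ep=\mu$, and $\ep$ is a negative power of $R$. Lemma \ref{conj} with large $n$ therefore gives, up to operators of norm $O(R^{-10})$,
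\begin{equation}\label{AB}
A'\in R^mA_R+\mu\cA,\qquad B'\in R^2(B_R-\mathcal DA_R)+R^2\ep^2\cA .
\end{equation}
By \eqref{calculus} and \eqref{AR}, $B_R-\mathcal DA_R\in\Op(\beta)+h\cA$, where
\[
\beta=\chi^2\tilde b_R-\{g,a_\chi\}=\chi\beta_1,\qquad
\beta_1=\chi\big(\tilde b_R-\{g,a\}\big)-2a\{g,\chi\}.
\]

On $Z\cap\supp\chi_1$ we have $H_g=FE^2H_{\tilde b_R}=EH_{\tilde b_R}$. So $\tilde b_R-\{g,a\}$ differs from $\tilde b_R^\natural$ by a function vanishing to second order there. The functions whose Hamilton fields are tangent to $Z$ form an algebra, and it contains all functions vanishing to second order on $Z$. Hence $H_\beta$ is tangent to $Z$. It follows that, uniformly in $R$,
\[
\{\beta,a_\chi\}=\chi^2\{\beta,a\}+2\chi^2a\{\beta_1,\chi\}=O(a_\chi).
\]
Both $R^mh=R^{m-2}$ and $R^m\ep^2=\mu$ are at most $\tau$. Thus \eqref{AB} implies $A'=R^m\Op(a_\chi)+O(\tau)$ and
\begin{equation}\label{comm}
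i[B',A']=R^m\Op(\{\beta,a_\chi\})+O(\tau)\leqslant CA'+C'\tau .
\end{equation}

Now let $y=e^Gv$ and $q(t)=(A'y,y)/\|y\|^2$. Then $(\log\|y\|)'=-q$, and
\[
q'=-2\frac{\|(A'-q)y\|^2}{\|y\|^2}+\frac{(i[B',A']y,y)}{\|y\|^2}\leqslant Cq+C'\tau
\]
by \eqref{comm}. Since $a_\chi\leqslant C|\cdot-z_0|^2$, the estimate \eqref{conc} with $\phi=g$ and $\lambda=\mu$ gives
\[
q(0)\leqslant CR^m(h+\ep^2)+C\tau=O(\tau).
\]
By Gronwall's inequality $q\leqslant C\tau$ on $[0,T]$, so $\|y(T)\|\geqslant e^{-C\tau}\|y(0)\|$. The lemma follows, because $\|G\|=O(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Take $Y=H_{b^\natural}$ in \eqref{bumps}. By \eqref{monotone} and \eqref{dirac} the weight $\phi=1-f_-^\natural$ is admissible. It vanishes at $(0,z_0)$ and equals one outside $K$. Proposition \ref{energy} and Lemma \ref{coherent} give
\[
\sup_{0\leqslant t\leqslant T}\ \sup_{w\notin RK}|Vv(t,w)|=O(e^{-L\tau})\qquad\text{for every }L.
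\]
By Lemma \ref{local}, $\|v(t)\|\leqslant2$. For $|w|\geqslant CR$ we have $\|P_R^*\fy_w\|\leqslant Ce^{-c|w|^2}$. Since $\partial_tVv(w)=-(v,P_R^*\fy_w)$, also $|Vv(t,w)|\leqslant Ce^{-c|w|^2}$ there.

Insert these bounds in \eqref{inv}. Use Lemma \ref{local} for $w\in RK$, and the bound $\|(P-P_R)\fy_w\|\leqslant C(R+|w|)^m$ elsewhere. We find $v\in C([0,T];\cS)$ and $\|(P-P_R)v(t)\|=O(e^{-L\tau})$ for every $L$. By Duhamel's formula,
\[
\|e^{-TP}\fy_{Rz_0}-v(T)\|=O(e^{-L\tau})\qquad\text{for every }L.
\]
Together with Lemma \ref{lower} this yields, for large $R$,
\[
\int_{RK}|V(e^{-TP}\fy_{Rz_0})|^2dw\geqslant e^{-C\tau}.
\]
Hence the sequence $e^{-TP}\fy_{nz_0}$, $n\geqslant1$, is not a bounded subset of $\Sigma_s$.

The map $(c_n)\mapsto e^{-TP}\sum c_n\fy_{nz_0}$ is continuous from $\ell^1$ to $L^2$. By the closed graph theorem its range is not contained in $\Sigma_s$. Choose $u_0=\sum c_n\fy_{nz_0}$ with $WF^s(e^{-TP}u_0)\ne\emptyset$. By \eqref{inv}, $WF^s(u_0)\subseteq\ro_+z_0$. Theorem \ref{thmC} on $[0,t]$ shows that $WF^s(e^{-tP}u_0)\subseteq\ro_+z(t)$. The same theorem on $[t,T]$ shows that this cone is not empty.
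\end{proof}

Theorems \ref{thmB} and \ref{thmD} determine the exact smoothing index for a whole class of equations. The smoothing becomes weaker as the dissipation grows.

\begin{cor}
Let $\sigma=1$, $2<m\leqslant3$ and $t>0$. Assume {\rm(Z)} and $S_t=\emptyset$. Then for $s>1/2$ we have $e^{-tP}L^2\subseteq\Sigma_s$ if and only if $s>1/(4-m)$.
\end{cor}

\subsection{Sharpness of the thresholds}

\begin{prop}\label{models}
Let $s>1/2$, and let $B=X_1X_2+D_1D_2$.
\begin{enumerate}
\item If $d=2$ and $m\geqslant4-1/s$, there is $A\in\Psi_1^m$, $A\geqslant0$, such that \eqref{law} fails for an $L^2$ solution.
\item If $d=3$ and $m\geqslant6-1/s$, there is $A\in\Psi_1^m$, $A\geqslant0$, satisfying {\rm(Z)}, such that \eqref{zeno} fails for an $L^2$ solution.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\omega_j=(x_j+i\xi_j)/\sqrt2$. We have $B=\fa_1^*\fa_2+\fa_2^*\fa_1$, and its flow is given by $\dot\omega_1=-i\omega_2$, $\dot\omega_2=-i\omega_1$. Put
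\[
A_{j,m}=\fa_j^*T_{\la z\ra^{m-2}}\fa_j\geqslant0 .
\]
Its anti-Wick symbol is $(\bar\omega_j-\partial_{\omega_j})(\omega_j-\partial_{\bar\omega_j})\la z\ra^{m-2}$. So it is a regular element of $\Psi_1^m$ with principal symbol $|z|^{m-2}|\omega_j|^2$.

A radial anti-Wick operator $T_{g(|z|^2/2)}$ acts on $\Ker(N-n)$ as the scalar
\begin{equation}\label{radial}
g_n=\frac1{(n+d-1)!}\int_0^\infty g(r)r^{n+d-1}e^{-r}dr .
\end{equation}
For the symbol $e^{L|z|^\gamma}$ this is at least $\frac12e^{Ln^{\gamma/2}}$ when $n$ is large. Hence the component in $\Ker(N-n)$ of an element of $\Sigma_s$ has norm $O(e^{-Ln^{\gamma/2}})$ for every $L$.

(1) Take $A=A_{1,m}$. Then $Z=\{\omega_1=0\}$, and $S_t=\emptyset$ for $t>0$. On $\Ker(N-n)$,
\[
P=\sum_{j,k}(M_n)_{jk}\,\fa_j^*\fa_k,\qquad
M_n=\begin{pmatrix}g_{n-1}&i\\ i&0\end{pmatrix},
\]
where $g_n$ is comparable to $n^{(m-2)/2}$ by \eqref{radial}. Since $m>2$, for large $n$ the matrix $M_n$ has a positive eigenvalue $\lambda_n\sim1/g_{n-1}$, with a unit eigenvector $e_n\to(0,1)$. The unit vector $f_n=(n!)^{-1/2}(e_n\cdot\fa^*)^n\fy$ satisfies $Pf_n=n\lambda_nf_n$. Therefore
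\[
u(t)=\sum_{n\geqslant n_0}n^{-2}e^{-tn\lambda_n}f_n
\]
is an $L^2$ solution. As $n\lambda_n\leqslant Cn^{(4-m)/2}\leqslant Cn^{\gamma/2}$, it never belongs to $\Sigma_s$.

(2) Take $A=A_{3,m}+A_{1,m-2}$. Then (Z) holds with $Z=\{\omega_3=0\}$, and $\kappa_t^Z=\kappa_t|_Z$. Repeat the construction with $m-2$ in place of $m$, using only $\fa_1^*$ and $\fa_2^*$, so that $\fa_3f_n=0$. It gives a solution with $WF^s(u(t))\neq\emptyset$ for all $t\geqslant0$. We have
\[
|Vf_n|^2=\frac{|e_n\cdot\bar\omega|^{2n}}{n!}e^{-|\omega|^2}\leqslant e^{|e_n\cdot\bar\omega|^2-|\omega|^2},\qquad e_n\to(0,1,0).
\]
Hence $WF^s(u(t))\subseteq\{\omega_1=\omega_3=0\}$ for all $t\geqslant0$. But $\kappa_{\pi/2}^Z$ maps this set onto $\{\omega_2=\omega_3=0\}$.
\end{proof}

For even integers $m$ these examples are differential operators with polynomial coefficients.

\section{Exact propagation of the analytic wave front set}\label{sec:analytic}

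In this section $P=T_{\tilde p}\in\Psi_1^k$, where $k\geqslant2$. Its principal symbol is $a+ib$, and the only sign condition is $a\geqslant0$. The solution $u$ takes values in $\Sigma_s'$ for some $s>1/2$.

The expansion of $\fy_z$ in Hermite functions gives
\begin{equation}\label{heat}
\|e^{-\theta N}\fy_z\|=\exp\big(-(1-e^{-2\theta})|z|^2/4\big),\qquad\theta\in\ro .
\end{equation}
For $f\in\Sigma_s'$ and $1/2\leqslant\theta\leqslant1$, define $W_\theta(f,w)=\|e^{-\theta N}\Pi(-w)f\|$. By \eqref{inv} and \eqref{heat},
\[
W_\theta(f,w)\leqslant\int e^{-c|z-w|^2}|Vf(z)|\,dz,\qquad
|Vf(z)|\leqslant e^{C|z-w|^2}W_\theta(f,w).
\]
Consequently, for each such $\theta$,
\begin{equation}\label{test}
z_0\notin WF_A(f)\iff W_\theta(f,Rz_0)=O(e^{-cR^2})\ \text{ for some }c>0 .
\end{equation}
Also $W_\theta(u(t),Rz_0)\leqslant e^{CR^\gamma}$ uniformly in $t$, by \eqref{apriori}.

\begin{lem}\label{rotation}
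Let $f$ be bounded and holomorphic in the complex ball $|\zeta|<3\rho$, and let $\mathbf 1$ be the indicator function of the real ball $|\zeta|<\rho$. For $0\leqslant\theta\leqslant1$,
\[
e^{-\theta N}T_{\mathbf 1f}=T_{f_\theta}e^{-\theta N},\qquad f_\theta(\zeta)=\mathbf 1(\zeta)f(e^{i\theta\J}\zeta).
\]
\end{lem}

\begin{proof}
For real $\beta$ we have $e^{i\beta N}T_{\mathbf 1f}e^{-i\beta N}=T_{\mathbf 1\,(f\circ e^{\beta\J})}$, because $\mathbf 1$ is rotation invariant. The matrix elements of both sides in the Hermite basis are holomorphic in the strip $|\im\beta|<\log3$. Take $\beta=i\theta$.
\end{proof}

For $\theta>0$ the identity extends to $\Sigma_s'$ by \eqref{inv} and \eqref{heat}.

\begin{prop}\label{step}
For each compact $K\subseteq\rr{2d}\setminus0$ there are $\delta_0,c,C>0$ with the following property. Let $0<\delta\leqslant\delta_0$, and let $z:[0,\delta]\to K$ be an integral curve of $H_b$. Let $R$ be large, and $0\leqslant t_0<t_1=t_0+\delta R^{2-k}\leqslant T$. With $I=\int_0^\delta a(z(r))\,dr$,
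\begin{equation}\label{fw}
W_1(u(t_1),Rz(\delta))\leqslant e^{CR}\big(e^{-IR^2/2}\,W_{1/2}(u(t_0),Rz(0))+e^{-cR^2}\big).
\end{equation}
If $I=0$, then also
\begin{equation}\label{bw}
W_1(u(t_0),Rz(0))\leqslant e^{CR}\big(W_{1/2}(u(t_1),Rz(\delta))+e^{-cR^2}\big).
\end{equation}
\end{prop}

\begin{proof}
Consider $y(r)=\Pi(-Rz(r))\,u(t_0+R^{2-k}r)$. Since $\dot z=H_b(z)$, differentiating $\Pi(-Rz(r))$ produces the factor $iR\la\nabla b(z),(X,D)\ra$ plus an imaginary scalar. After multiplying $y$ by a unimodular function of $r$, we therefore have $y'=-T_fy$, where
\[
f(\zeta)=R^{2-k}\tilde p(Rz+\zeta)-iR^2b(z)-iR\la\nabla b(z),\zeta\ra,\qquad z=z(r).
\]
By \eqref{symbol} there is $\eta>0$, depending only on $K$ and $P$, such that $f$ is holomorphic for $|\zeta|<3\eta R$. In this ball
\[
f(\zeta)=R^2a(z)+R\la\nabla a(z),\zeta\ra+O(|\zeta|^2+R).
\]
Since $a\geqslant0$, we have $|\nabla a|^2\leqslant Ca$ on $K$. Hence
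\begin{equation}\label{taylor}
|f(\zeta)-R^2a(z)|\leqslant\tfrac12R^2a(z)+C(|\zeta|^2+R),\qquad|\zeta|<3\eta R .
\end{equation}

Let $\theta(r)=\frac12+\frac r{2\delta}$ and $v=e^{-\theta(r)N}y$. By \eqref{inv} and \eqref{apriori}, $v$ is a $C^1$ function of $r$ with values in $\cS$. Lemma \ref{rotation} with $\rho=\eta R$ gives
\[
v'=-\frac1{2\delta}Nv-T_{f_\theta}v-e^{-\theta N}T_{(1-\mathbf 1)f}\,y .
\]
The last term has norm $O(e^{-cR^2})$, by \eqref{heat} and \eqref{apriori}. For a large constant $C_1$ we have
\[
\re f_\theta(\zeta)\geqslant\tfrac12R^2a(z)-C_1(|\zeta|^2+R),\qquad\zeta\in\rr{2d}.
\]
Indeed this follows from \eqref{taylor} if $|\zeta|<\eta R$. Otherwise the left hand side vanishes and the right hand side is negative. Positivity of the anti-Wick quantization yields
\[
\re T_{f_\theta}\geqslant\tfrac12R^2a(z)-2C_1(N+d)-C_1R .
\]
If $\delta\leqslant\delta_0=1/(4C_1)$, the term $N/(2\delta)$ absorbs $2C_1N$. Thus
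\[
\tfrac12(\|v\|^2)'\leqslant\big(CR-\tfrac12R^2a(z(r))\big)\|v\|^2+Ce^{-cR^2}\|v\|,
\]
and Gronwall's inequality proves \eqref{fw}.

If $I=0$, then $a$ vanishes along the curve, and \eqref{taylor} gives the two-sided bound $|f_\theta|\leqslant C_1(|\zeta|^2+R)$. The same argument then applies to $r\mapsto y(\delta-r)$ and proves \eqref{bw}.
\end{proof}

\begin{thm}\label{thmA}
Let $P\in\Psi_1^k$, $k\geqslant2$, have principal symbol $a+ib$ with $a\geqslant0$, and put
\[
S=\{z\ne0:\ H_b^ja(z)=0\text{ for all }j\geqslant0\}.
\]
Every solution of $\partial_tu+Pu=0$ satisfies $WF_A(u(t))\subseteq S$ for $0<t\leqslant T$. If $k=2$, then
\[
WF_A(u(t))=\kappa_t\big(WF_A(u_0)\cap S\big),\qquad0<t\leqslant T.
\]
\end{thm}

\begin{proof}
Let $0\ne z_1\notin S$, and let $z:[0,\delta]\to\rr{2d}\setminus0$ be a short integral curve ending at $z_1$, with $\delta\leqslant t$. The function $a(z(r))$ is non-negative and not identically zero, so $I>0$. Apply \eqref{fw} with $t_1=t$. Since $W_{1/2}(u(t_0),Rz(0))\leqslant e^{CR^\gamma}$, the criterion \eqref{test} gives $z_1\notin WF_A(u(t))$.

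Let $k=2$, and divide $[0,t]$ into finitely many short intervals. Then \eqref{fw} and \eqref{test} show that $z_0\notin WF_A(u_0)$ implies $\kappa_t(z_0)\notin WF_A(u(t))$. By analyticity, $S$ is the union of the trajectories on which $a$ vanishes identically, so it is invariant under the flow. For $z_0\in S$ we may use \eqref{bw} on each interval, and this gives the converse implication. The two implications and the first part prove the formula.
\end{proof}

For quadratic $P$ the formula is White's theorem \cite{Wh}. The following consequence extends the smoothing theorem of \cite{HPV} beyond quadratic operators.

\begin{cor}
If $S=\emptyset$, then every solution belongs to $\mathcal S_{1/2}$ for $t>0$. If $k=2$ and $\re P\geqslant0$, then for each $t>0$ we have $e^{-tP}L^2\subseteq\mathcal S_{1/2}$ if and only if $S=\emptyset$.
\end{cor}

\begin{proof}
Only the necessity remains to be shown. If $z_0\in S$, then $u_0=\sum_nn^{-2}\fy_{2^nz_0}\in L^2$ satisfies $z_0\in WF_A(u_0)$. By Theorem \ref{thmA}, $\kappa_t(z_0)\in WF_A(e^{-tP}u_0)$.
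\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} S.~Agmon and L.~Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. \textbf{20} (1967), 207--229.

\bibitem{AB} P.~Alphonse and J.~Bernier, \emph{Polar decomposition of semigroups generated by non-selfadjoint quadratic differential operators and regularizing effects}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023).

\bibitem{BGP} D.~Bambusi, S.~Graffi and T.~Paul, \emph{Long time semiclassical approximation of quantum flows: a proof of the Ehrenfest time}, Asymptot. Anal. \textbf{21} (1999), 149--160.

\bibitem{BG} L.~Boutet de Monvel and V.~Guillemin, \emph{The Spectral Theory of Toeplitz Operators}, Princeton University Press, 1981.

\bibitem{CRW} M.~Cappiello, L.~Rodino and P.~Wahlberg, \emph{Propagation of anisotropic Gabor singularities for Schr\"odinger type equations}, J. Evol. Equ. \textbf{24} (2024).

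\bibitem{CW} E.~Carypis and P.~Wahlberg, \emph{Propagation of exponential phase space singularities for Schr\"odinger equations with quadratic Hamiltonians}, J. Fourier Anal. Appl. \textbf{23} (2017), 530--571.

\bibitem{CNR} E.~Cordero, F.~Nicola and L.~Rodino, \emph{Wave packet analysis of Schr\"odinger equations in analytic function spaces}, Adv. Math. \textbf{278} (2015), 182--209.

\bibitem{FP} P.~Facchi and S.~Pascazio, \emph{Quantum Zeno subspaces}, Phys. Rev. Lett. \textbf{89} (2002), 080401.

\bibitem{Ha} N.~Hanges, \emph{Propagation of analyticity along real bicharacteristics}, Duke Math. J. \textbf{48} (1981), 269--277.

\bibitem{HS} N.~Hanges and J.~Sj\"ostrand, \emph{Propagation of analyticity for a class of non-micro-characteristic operators}, Ann. of Math. \textbf{116} (1982), 559--577.

\bibitem{He} K.~Hepp, \emph{The classical limit for quantum mechanical correlation functions}, Comm. Math. Phys. \textbf{35} (1974), 265--277.

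\bibitem{HP} M.~Hitrik and K.~Pravda-Starov, \emph{Spectra and semigroup smoothing for non-elliptic quadratic operators}, Math. Ann. \textbf{344} (2009), 801--846.

\bibitem{HPV} M.~Hitrik, K.~Pravda-Starov and J.~Viola, \emph{From semigroups to subelliptic estimates for quadratic operators}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7391--7415.

\bibitem{Ho71} L.~H\"ormander, \emph{On the existence and the regularity of solutions of linear pseudo-differential equations}, Enseign. Math. \textbf{17} (1971), 99--163.

\bibitem{Ho91} L.~H\"ormander, \emph{Quadratic hyperbolic operators}, Microlocal Analysis and Applications, Lecture Notes in Math. 1495, Springer, 1991, 118--160.

\bibitem{Ma} A.~Martinez, \emph{An Introduction to Semiclassical and Microlocal Analysis}, Springer, 2002.

\bibitem{MS} B.~Misra and E.~C.~G.~Sudarshan, \emph{The Zeno's paradox in quantum theory}, J. Math. Phys. \textbf{18} (1977), 756--763.

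\bibitem{PS} K.~Pravda-Starov, \emph{Generalized Mehler formula for time-dependent non-selfadjoint quadratic operators and propagation of singularities}, Math. Ann. \textbf{372} (2018).

\bibitem{PRW} K.~Pravda-Starov, L.~Rodino and P.~Wahlberg, \emph{Propagation of Gabor singularities for Schr\"odinger equations with quadratic Hamiltonians}, Math. Nachr. \textbf{291} (2018), 128--159.

\bibitem{RW} L.~Rodino and P.~Wahlberg, \emph{The filter of singularities in global anisotropic microlocal analysis}, arXiv:2604.19619.

\bibitem{Sh} M.~A.~Shubin, \emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed., Springer, 2001.

\bibitem{Wa} P.~Wahlberg, \emph{Semigroups for quadratic evolution equations acting on Shubin--Sobolev and Gelfand--Shilov spaces}, Ann. Fenn. Math. \textbf{47} (2022).

\bibitem{Wh} F.~White, \emph{Propagation of global analytic singularities for Schr\"odinger equations with quadratic Hamiltonians}, J. Funct. Anal. \textbf{283} (2022), arXiv:2102.01474.

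\end{thebibliography}

\end{document}
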